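\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\La}{\Lambda}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
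\title[Deciding rigidity in polynomial time]{Deciding rigidity for components of nilpotent varieties in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic polynomial time algorithm which decides whether an irreducible component of Lusztig's nilpotent variety of Dynkin type is rigid. This answers a question of Lapid and M\'inguez, previously settled for multiplicity-free multisegments. The algorithm constructs the rigid module, and we also compute its generic homomorphism spaces and generic extensions with an arbitrary second component. To this end, we show that membership in the $g$-vector fan of any finite dimensional algebra over $\QQ$ can be decided in deterministic polynomial time.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a Dynkin quiver and $\La$ its preprojective algebra over $\CC$. By \cite{Lu}, the irreducible components of the varieties of $\La$-modules are parameterized by the representations $M$ of $Q$. The component $Z(M)$ is the closure of the set of $\La$-modules whose restriction to $Q$ is isomorphic to $M$. It is called \emph{rigid} if it contains an open orbit, or equivalently a module $X$ with $\Ext^1_\La(X,X)=0$.

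Rigid components are basic objects in the categorification of cluster algebras \cite{GLS1,BIRS}. In type $\mathbb{A}$, the representation $M$ is a multisegment, and it also labels an irreducible representation $\pi$ of a $p$-adic general linear group. According to conjectures in \cite{GS,LM1,LM2}, $Z(M)$ is rigid exactly when $\pi\times\pi$ is irreducible, and in this case the socle of $\pi\times\pi'$ is described by the generic extension $Z*Z'$ of components defined in \cite{AL}. We refer to \cite{LM3,Dr} for recent progress.

Rigidity can be tested by computing the rank of a matrix at a random point. Lapid and M\'inguez asked for a simple combinatorial criterion, or at least an efficient deterministic algorithm, and raised similar questions about generic homomorphism spaces and the operation $*$ \cite[section 2.4]{LM2}. These are instances of polynomial identity testing, for which no efficient deterministic method is known in general. The rigidity problem was solved for regular multisegments in \cite{LM1}, and recently for multiplicity-free ones by Lapid \cite{La}.

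We solve the rigidity problem without any restriction, and the other two problems whenever one of the components is rigid. An algorithm is called \emph{efficient} if it is deterministic and runs in time polynomial in the bit size of its input.

\begin{thm}\label{main}
Let $Q$ be a Dynkin quiver, and let $Z=Z(M)$ and $Z'=Z(M')$.
\begin{itemize}
\item[(a)] There is an efficient algorithm which decides whether $Z$ is rigid and, if so, constructs a rigid module in $Z$.
\item[(b)] If $Z$ is rigid and $Z'$ is arbitrary, then the generic dimensions $\hom(Z,Z')$, $\hom(Z',Z)$, $\ext^1(Z,Z')$ and the components $Z*Z'$, $Z'*Z$ can be computed efficiently.
\end{itemize}
In type $\mathbb{A}_n$, the running time is polynomial in $n$ and the number of segments, counted with multiplicity.
\end{thm}

Part (a) is a special case of the following result.

\begin{thm}\label{general}
There are efficient algorithms for the following problems.
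\begin{itemize}
\item[(a)] Given a finite dimensional $\QQ$-algebra $A$ and projective modules $P_1,P_0$, decide whether there is a presilting complex $P_1\to P_0$, and construct one if it exists.
\item[(b)] Given a finite dimensional $\QQ$-algebra $R$ and an $R$-bimodule $B$, decide whether $(R\otimes\CC)^\times$ has an open orbit on $B\otimes\CC$ under conjugation, and construct a point of this orbit if it exists.
\end{itemize}
\end{thm}

Kimura and Mizuno \cite{KM} identify a two-term silting complex by the position of its cone of $g$-vectors, without having to reach it by mutation. We use these cones to recognize a single class $\theta=[P_0]-[P_1]$. Since they are spanned by bases of the Grothendieck group, $\theta$ may be replaced by any positive multiple. We then show that $\theta$ lies in a cone if and only if some multiple has a presentation whose cokernel satisfies the numerical inequalities defined by a nearby point $\theta-\varepsilon[A]$ (Proposition \ref{criterion}). Passing to multiples replaces scalar variables by matrix variables, so the problem becomes one about noncommutative rank. For Theorem \ref{main} (b), we prove that generic homomorphism spaces with a rigid module also scale linearly (Proposition \ref{saturation}).

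The relation between multiples of presentations and numerical torsion classes is due to Fei \cite{F} and Asai--Iyama \cite{AsI}; see also \cite{As}. Noncommutative rank can be computed efficiently by \cite{GGOW,IQS2}. The minimization which we need (Theorem \ref{minimize}) involves two mutually commuting sets of matrix variables, and is essentially an instance of the work of Arvind, Chatterjee and Mukhopadhyay \cite{ACM}. We prove it in section \ref{sec-min}, following the methods of \cite{IQS2,ACM}.

We do not obtain a short combinatorial rule, and we do not know whether $\hom(Z,Z')$ can be computed efficiently when neither component is rigid.

\section{Two-term complexes over finite dimensional algebras}\label{sec-two}

Modules are finite dimensional left modules, and $\hom$ and $\ext^1$ denote dimensions. In an algorithm, an algebra is given by rational structure constants, a module by rational matrices, and a projective module as the image of an idempotent matrix over the algebra.

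Let $A$ be a finite dimensional algebra over a field. We regard a morphism $f:P_1\to P_0$ of projective modules as a two-term complex. For a module $X$, let
$$E(f,X):=\Cok\bigl(\Hom_A(P_0,X)\to\Hom_A(P_1,X)\bigr).$$
This functor is right exact. With $D$ the vector space duality and $\nu$ the Nakayama functor, we have
\begin{gather}
\hom(P_0,X)-\hom(P_1,X)=\hom(\Cok f,X)-\dim E(f,X),\label{euler}\\
DE(f,X)\cong\Hom_A(X,\Ker\nu f).\label{AR}
\end{gather}

\begin{defi}
The complex $f$ is \emph{presilting} if
\begin{equation}\label{presilt}
\End_A(P_0)f+f\End_A(P_1)=\Hom_A(P_1,P_0),
\end{equation}
or equivalently $E(f,\Cok f)=0$. Over $\CC$, this means that the orbit of $f$ under $\Aut(P_0)\times\Aut(P_1)$ is open.
\end{defi}

The following consequence of the structure of cones holds over any field.

\begin{lemm}\label{root}
If $F:P_1^m\to P_0^m$ is presilting, then $F$ is isomorphic, as a complex, to $f^{\oplus m}$ for some presilting complex $f:P_1\to P_0$.
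\end{lemm}

\begin{proof}
Write $F\cong\bigoplus_jT_j^{a_j}\oplus(P\xrightarrow{1}P)$, where the $T_j$ are pairwise non-isomorphic, indecomposable and not contractible. They are summands of a silting complex by Bongartz completion \cite[Proposition 2.16]{Ai}. Hence their classes form part of a basis of $K_0(\proj A)$ \cite[Theorem 2.27]{AI}. Since $\sum_ja_j[T_j]=m([P_0]-[P_1])$, each $a_j$ is divisible by $m$. Comparing terms, the Krull-Schmidt theorem gives $P\cong (P')^m$ for some $P'$. It also shows that the terms of $f:=\bigoplus_jT_j^{a_j/m}\oplus(P'\xrightarrow{1}P')$ are isomorphic to $P_1$ and $P_0$.
\end{proof}

Next we recall noncommutative rank. Let $k$ be a field of characteristic zero. A \emph{linear matrix} is an expression $L=L_0+\sum_{j=1}^tx_jL_j$, where the $L_j:U\to W$ are maps of finite dimensional $k$-vector spaces. We view $L$ as a matrix over the free skew field $\cD$ on $x_1,\ldots,x_t$, and denote its rank by $\rk L$. Its \emph{nullity} and \emph{corank} are the dimensions over $\cD$ of its kernel and cokernel. For $q\in\Mat_d(k)^t$, put $L(q):=L_0\otimes1+\sum_jL_j\otimes q_j$.

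\begin{thm}\label{ncrank}
\begin{itemize}
\item[(a)] \cite{FR} The nullity of $L$ is the maximum of $\dim U'-\dim\sum_{j=0}^tL_jU'$ over all subspaces $U'\subset U$.
\item[(b)] \cite{IQS1,DM} The maximal rank of $L(q)$ for $q\in\Mat_d(k)^t$ is divisible by $d$. It is at most $d\rk L$, with equality if $d\geq\rk L$.
\item[(c)] \cite{IQS2} If $k=\QQ$, one can efficiently compute $\rk L$, together with $d\geq 1$ and $q\in\Mat_d(\QQ)^t$ such that $L(q)$ has rank $d\rk L$.
\end{itemize}
\end{thm}

These results are usually stated for matrices $\sum_{j=0}^tL_j\otimes q_j$. To pass to the above form, make $q_0$ invertible by adding a small integer scalar which does not lower the rank, and multiply by $1\otimes q_0^{-1}$. By (b), $\rk L$ is unchanged by field extensions.

\begin{lemm}\label{quotients}
Let $R_0,R_1$ be projective $A$-modules and $u_1,\ldots,u_t$ a basis of $\Hom_A(R_1,R_0)$. For a module $C$, the linear matrix
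$$\textstyle\sum_jx_j(-\circ u_j):\Hom_A(R_0,C)\to\Hom_A(R_1,C)$$
has corank $\max\{\hom(R_1,C'')-\hom(R_0,C'')\mid C''\text{ is a quotient of }C\}$.
\end{lemm}

\begin{proof}
For a subspace $U'\subset\Hom_A(R_0,C)$, let $C'$ be the sum of the images of its elements. Then $U'\subset\Hom_A(R_0,C')$, and $\sum_jU'u_j=\Hom_A(R_1,C')$ because $R_1$ is projective. Conversely, for any submodule $C'$ we have $\Hom_A(R_0,C')u_j\subset\Hom_A(R_1,C')$. By Theorem \ref{ncrank} (a), the nullity is therefore the maximum of $\hom(R_0,C')-\hom(R_1,C')$. Now put $C''=C/C'$.
\end{proof}

From now on we fix $A,P_1,P_0$ over $\QQ$, extending scalars when necessary. Put $b:=\dim P_0$ and
\begin{gather*}
\theta(X):=\hom(P_0,X)-\hom(P_1,X),\\
H_m:=\Hom_A(P_1^m,P_0^m)=H_1\otimes\Mat_m(\QQ).
\end{gather*}

\begin{defi}
The \emph{defect} of $F\in H_m$ is the non-negative integer
$$\delta(F):=\max\{\dim C-b\,\theta(C)\mid C\text{ is a quotient of }\Cok F\}.$$
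\end{defi}

Let $R_0:=P_0^b$ and $R_1:=A\oplus P_1^b$, and choose $u_j$ as above. By Lemma \ref{quotients}, $\delta(F)$ is the corank of the linear matrix
\begin{gather*}
L_F:\Hom_A(R_0,P_0^m)\oplus\Hom_A(R_1,P_1^m)\to\Hom_A(R_1,P_0^m),\\
(\alpha,\beta)\mapsto\textstyle\sum_jx_j\,\alpha u_j+F\beta.
\end{gather*}
Thus $\delta(F)$ can be computed efficiently. The function $\delta$ extends to $H_m\otimes\CC$. It is additive on direct sums, and invariant under conjugation by $GL_m(\CC)$ and under field automorphisms of $\CC$.

Let $s$ be the number of rows plus the number of columns of $L_F$ for $m=1$. We omit the trivial case $s=0$.

\begin{lemm}\label{degree}
For $F_0\in H_m\otimes\CC$, there is a polynomial $\psi$ on $H_m\otimes\CC$ of degree at most $(ms)^2$ such that $\psi(F_0)\neq0$, and $\delta(F)\leq\delta(F_0)$ whenever $\psi(F)\neq0$.
\end{lemm}

\begin{proof}
Take $d=ms$ and $q$ such that $L_{F_0}(q)$ has rank $d\rk L_{F_0}$. Let $\psi(F)$ be a minor of $L_F(q)$ of this size which is non-zero at $F_0$, and apply Theorem \ref{ncrank} (b).
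\end{proof}

The proof of the next theorem is postponed to section \ref{sec-min}.

\begin{thm}\label{minimize}
One can efficiently compute $m\geq1$ and $F\in H_m$ such that $\delta(F)/m\leq\delta(G)/n$ for all $n\geq1$ and $G\in H_n$.
\end{thm}

The following criterion connects this with our problem.

\begin{prop}\label{criterion}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $H_1$ contains a presilting complex.
\item[(ii)] $\delta(F)=0$ for some $m\geq1$ and $F\in H_m$.
\end{itemize}
Given $F$ as in {\rm(ii)}, one can efficiently construct a presilting complex in $H_n$ for some $n\geq1$.
\end{prop}

\begin{proof}
Let $f\in H_1$ be presilting and $C$ a non-zero quotient of $\Cok f$. Then $E(f,C)=0$, so $\theta(C)\geq1$ by \eqref{euler}. Since $\dim C\leq b$, we get $\delta(f)=0$.

Conversely, assume $\delta(F)=0$ and put $C:=\Cok F$. Then $\theta$ is non-negative on the quotients of $C$. Lemma \ref{quotients} for $(R_0,R_1)=(P_0,P_1)$ and Theorem \ref{ncrank} (c) efficiently provide $d$ and $G\in H_d$ with $E(G,C)=0$. Consider the line
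$$F_z:=(1-z)F^{\oplus d}+zG^{\oplus m}\in H_{md}\qquad(z\in\QQ).$$
We have $\delta(F_z)=0$ at $z=0$, and $E(F_z,C)=0$ at $z=1$. Both conditions are open, so both hold for all but finitely many $z$.

Fix such a $z$, and let $Y$ be the image of a morphism $\Cok F_z\to\Ker\nu F_z$. By \eqref{AR} we have $\Hom_A(C,\Ker\nu F_z)=0$, and hence $\Hom_A(C,Y)=0$. Applying \eqref{euler} to $F$ gives $\theta(Y)\leq0$. On the other hand, $\delta(F_z)=0$ gives $\dim Y\leq b\,\theta(Y)$. Thus $Y=0$, and $F_z$ is presilting by \eqref{AR}. Lemma \ref{root} now gives (i).

Finally, \eqref{presilt} for $F_z$ is the surjectivity of a linear map to $H_{md}$ which depends affinely on $z$. It holds for some $z$, so it fails for at most $\dim H_{md}$ values. It suffices to try $z=0,1,\ldots,\dim H_{md}$.
\end{proof}

\begin{exam}
Let $A$ be the Kronecker algebra, and let $P_1$ and $P_0$ be the indecomposable projective modules of dimension $1$ and $3$. The cokernel of any $F\in H_m$ has a quotient of dimension vector $(m,m)$, on which $\theta$ vanishes. Hence $\delta(F)\geq2m$. Here $\theta$ spans the ray which is not covered by the cones.
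\end{exam}

\begin{proof}[Proof of Theorem \ref{general}]
(a) Theorem \ref{minimize} and Proposition \ref{criterion} solve the decision problem. In the positive case they provide a presilting complex $F\in H_n$, and it remains to make Lemma \ref{root} effective. We do so over a small finite field.

Choose a non-zero maximal minor witnessing \eqref{presilt} for $F$. Choose a prime $p$ such that the data defining $A,P_1,P_0,F$ are $p$-integral and this minor is a $p$-adic unit. The excluded primes divide a non-zero integer of polynomial bit size, so $p$ can be taken polynomially bounded. The Hom spaces between our projective modules are images of $p$-integral idempotent operators, and hence commute with reduction. Thus the reduction $\overline F$ modulo $p$ is presilting.

Over $\mathbb F_p$, one can decompose modules into indecomposables, test isomorphism and construct isomorphisms deterministically, in time polynomial in $p$ and the input size \cite{Ro,CIK}. We apply this to $\overline F$, viewed as a module over the algebra of triangular $2\times2$ matrices over $\overline A$. By Lemma \ref{root}, all multiplicities are divisible by $n$. Dividing them by $n$ and identifying the terms, we obtain a presilting complex $\overline f:\overline P_1\to\overline P_0$. Any $p$-integral lift of $\overline f$ to $H_1$ satisfies \eqref{presilt}.

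(b) Let
$$A:=\begin{pmatrix}R&R\oplus B\\0&R\end{pmatrix},\qquad P_1:=Ae_{11},\qquad P_0:=Ae_{22}.$$
Then $H_1=R\oplus B$, and $f\in H_1$ is presilting if and only if $Rf+fR=R\oplus B$. For $f=(1,x)$, this says that $r\mapsto rx-xr$ maps $R$ onto $B$, that is, the orbit of $x$ is open. The presilting elements of $H_1\otimes\CC$, if there are any, form a single dense orbit. This orbit meets the invariant open set of pairs $(u,x)$ with $u$ invertible, and so is contained in it. Hence a presilting element $(u,x)$ yields the presilting element $(1,u^{-1}x)$. Since rational points are dense, the assertion follows from (a).
\end{proof}

\section{Preprojective algebras of Dynkin type}

In this section, $Q$ is a Dynkin quiver and
$$\La=\CC\overline Q/\langle\textstyle\sum_{a\in Q_1}(aa^*-a^*a)\rangle.$$
We regard the indecomposable representations of $Q$ and the multiplication table of $\La$, defined over $\QQ$, as part of the input. In type $\mathbb{A}_n$ they are written down directly, with entries $0,\pm1$.

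Let $(-,-)$ be the symmetric form given by the Cartan matrix, and let $G_{\mathbf d}:=\prod_iGL_{d_i}(\CC)$. The variety $\rep(\La,\mathbf d)$ has pure dimension $\dim G_{\mathbf d}-(\mathbf d,\mathbf d)/2$ \cite{Lu}. By \cite[Lemma 1]{CB}, we have
\begin{equation}\label{CB}
\ext^1(X,Y)=\hom(X,Y)+\hom(Y,X)-(\underline\dim X,\underline\dim Y).
\end{equation}
When a component occurs as an argument of $\hom$ or $\ext^1$, we mean the generic value, which is the minimal one. The component $Z'*Z$ is the closure of the set of middle terms of sequences $0\to X\to E\to Y\to0$ with $(Y,X)$ general in $Z'\times Z$ \cite{AL}. For $Z=Z(M)$, we put $nZ:=Z(M^n)$.

The $\La$-module structures extending a representation $M$ of $Q$ form the vector space
$$B_M:=\Bigl\{(y_a)\in\bigoplus_{a\in Q_1}\Hom(M_{t(a)},M_{s(a)})\Bigm|\sum_a(M_ay_a-y_aM_a)=0\Bigr\}.$$
It is an $\End_Q(M)$-bimodule under composition, and $B_{M^n}=B_M\otimes\Mat_n$.

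\begin{proof}[Proof of Theorem \ref{main} (a)]
The component $Z(M)$ has an open orbit if and only if $\Aut_Q(M)$ has an open orbit on $B_M$. Apply Theorem \ref{general} (b) to $R=\End_Q(M)$ and $B=B_M$.
\end{proof}

For part (b), recall that a $\La$-module $T$ is \emph{cluster-tilting} if $\add T=\{Y\mid\Ext^1_\La(T,Y)=0\}$. Let $I_i:=\La(1-e_i)\La$.

\begin{thm}\cite{GLS1,BIRS}\label{ct}
\begin{itemize}
\item[(a)] Every rigid module is a summand of a cluster-tilting module.
\item[(b)] Let $T$ be cluster-tilting, and let $T_1,\ldots,T_r$ be its non-isomorphic indecomposable summands. Then $\End_\La(T)$ has finite global dimension, so the matrix $(\hom(T_i,T_j))$ is invertible. Any right $\add T$-approximation of a module $Y$ gives an exact sequence $0\to T'\to T''\to Y\to0$ with $T',T''\in\add T$.
\item[(c)] If $s_{i_1}\cdots s_{i_r}$ is a reduced expression of the longest element of the Weyl group, then $V:=\bigoplus_k\La/I_{i_1}\cdots I_{i_k}$ is cluster-tilting.
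\end{itemize}
\end{thm}

For a cluster-tilting module $T$, put $h_T(Y):=(\hom(T_j,Y))_j$, and denote its generic value on a component $Z$ by $h_T(Z)$. We compare these vectors coordinatewise. The next lemma is a form of the parameterization of components by indices in \cite{GLS2,P}. We include a proof valid for every $T$.

\begin{lemm}\label{strata}
\begin{itemize}
\item[(a)] Let $T',T''\in\add T$ admit an injection $T'\to T''$. The cokernels of such injections form a dense constructible subset of a component $Z_T(T',T'')$, and $h_T(Z_T(T',T''))=h_T(T'')-h_T(T')$.
\item[(b)] Every component $Z$ is of this form, and is determined by $h_T(Z)$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) Since $\Ext^1_\La(T,T')=0$, each cokernel $Y$ satisfies $h_T(Y)=h_T(T'')-h_T(T')$. Let $\mathbf d$ be its dimension vector. The exact sequences
$$0\to T'\xrightarrow{u}T''\xrightarrow{v}Y\to0\qquad(Y\in\rep(\La,\mathbf d))$$
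form a principal $G_{\mathbf d}$-bundle over the set of injections $u$. This is an irreducible variety of dimension $\hom(T',T'')+\dim G_{\mathbf d}$.

For fixed $Y$, the possible maps $v$ form an open subset of $\Hom_\La(T'',Y)$, since the orbit of the rigid module $T'$ is open. Given $v$, the map $u$ is determined up to $\Aut(T')$. Hence each non-empty fiber over $\rep(\La,\mathbf d)$ has dimension
$$\hom(T'',T'')-\hom(T'',T')+\hom(T',T').$$
By \eqref{CB}, the image has dimension $\dim G_{\mathbf d}-(\mathbf d,\mathbf d)/2$, so it is dense in a component.

(b) For the first assertion, apply Theorem \ref{ct} (b) to a point of $Z$ lying in no other component. By the same theorem, $h_T(Z)$ determines $[T'']-[T']\in K_0(\add T)$. Two pairs with the same difference become isomorphic after adding a common summand to both members of each pair. This operation can only enlarge the set of cokernels, and hence does not change the component.
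\end{proof}

We can now prove the saturation property which allows us to use noncommutative rank. If $T$ is obtained from $V$ by mutations, it also follows from the mutation rule for generic indices in \cite{P}. We use a counting argument, which needs no such assumption.

\begin{prop}\label{saturation}
For every $n\geq1$, we have
$$Z_T((T')^n,(T'')^n)=nZ_T(T',T'').$$
For every rigid module $X$ and every component $Z$, we have
$$\hom(X,nZ)=n\hom(X,Z)\quad\text{and}\quad\hom(nZ,X)=n\hom(Z,X).$$
\end{prop}

\begin{proof}
For a component $Z=Z_T(T',T'')$ of $\rep(\La,\mathbf d)$, put $Z^{[n]}:=Z_T((T')^n,(T'')^n)$. By Lemma \ref{strata}, it is the unique component with $h_T(Z^{[n]})=nh_T(Z)$.

Let $u$ be general in $\Hom_\La(T',T'')\otimes\Mat_n$ and $Y:=\Cok u$. For any representation $N$ of $Q$, we have
\begin{equation}\label{restrict}
\Hom_Q(Y,N)=\Ker\bigl(\Hom_Q(T'',N)^n\xrightarrow{-\circ u}\Hom_Q(T',N)^n\bigr).
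\end{equation}
By Theorem \ref{ncrank} (b), its dimension is divisible by $n$. The matrix of dimensions of Hom spaces between the indecomposable representations of $Q$ is unitriangular in a suitable order. Therefore all multiplicities in $Y|_Q$ are divisible by $n$. In other words, $Z^{[n]}=n\,\sigma(Z)$ for a component $\sigma(Z)$ of $\rep(\La,\mathbf d)$.

The map $\sigma$ is injective, so it is a permutation of a finite set. If $Y'$ is general in $\sigma(Z)$, then $(Y')^n$ belongs to $n\,\sigma(Z)$. Hence
$$nh_T(Z)=h_T(n\,\sigma(Z))\leq nh_T(\sigma(Z)).$$
Going around a cycle of $\sigma$, we see that equality holds. Thus $\sigma$ is the identity by Lemma \ref{strata} (b).

This proves the first assertion and $h_T(nZ)=nh_T(Z)$. Choosing $T$ with $X\in\add T$ gives the formula for $\hom(X,nZ)$. The last formula follows by applying this to the opposite quiver and using $D$.
\end{proof}

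We also need the usual Bongartz completion in an explicit form.

\begin{lemm}\label{complete}
Given a rigid module $X$ over $\QQ$, one can efficiently construct a cluster-tilting module $T$ with $X\in\add T$.
\end{lemm}

\begin{proof}
The ideals in Theorem \ref{ct} (c) have bases consisting of paths, so $V$ is computed by linear algebra. Let $0\to V\to V'\to X^e\to0$ be the extension defined by a basis of $\Ext^1_\La(X,V)$, and put $T:=X\oplus V'$. Then $\Ext^1_\La(X,V')=0$, and $\Ext^1_\La(V',X)=0$ by \eqref{CB}. Both maps
$$\Ext^1_\La(V',V')\to\Ext^1_\La(V,V')\to\Ext^1_\La(V,X^e)$$
are injective, and their composite factors through $\Ext^1_\La(V',X^e)=0$. Thus $T$ is rigid.

Extend $T$ to a cluster-tilting module $T^+$, and put $h'(Y):=(\hom(Y,T^+_j))_j$. This vector is additive on short exact sequences ending in $\add T^+$. By Theorem \ref{ct} (b) for $V$, each $h'(T_j^+)$ is a linear combination of the $h'(V_k)$, where $V_k$ runs over the indecomposable summands of $V$. Our extension is the direct sum of the corresponding extensions of the $V_k$. Hence each $h'(V_k)$ is a linear combination of the vectors $h'$ of summands of $T$. Since the $h'(T_j^+)$ are linearly independent, $\add T=\add T^+$.
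\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Construct a rigid module $X\in Z$ by part (a), and $T$ by Lemma \ref{complete}. For $y\in B_{M'}$, the space $\Hom_\La(X,(M',y))$ consists of the $\varphi\in\Hom_Q(X,M')$ satisfying $y_a\varphi-\varphi X_{a^*}=0$ for all $a$. These equations form a linear matrix in the coordinates of $y$. Substituting $n\times n$ matrices gives the corresponding equations for $(M')^n$. By Theorem \ref{ncrank} and Proposition \ref{saturation}, its nullity is $\hom(Z,Z')$ and can be computed efficiently. The same argument gives $\hom(Z',Z)$, and \eqref{CB} gives $\ext^1(Z,Z')$.

Apply this argument to $T$ in place of $X$. Theorem \ref{ncrank} (c) produces $n$ and a rational point $Y\in nZ'$ with $\hom(T,Y)=\hom(T,nZ')$. Each coordinate of $h_T(Y)$ is at least its generic value, so $h_T(Y)=nh_T(Z')$. Compute $0\to T'\to T''\to Y\to0$ from a basis of $\Hom_\La(T,Y)$.

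Since $\Ext^1_\La(T,X)=0$, we have $h_T(Z'*Z)=h_T(Z')+h_T(X)$. Lemma \ref{strata} and Proposition \ref{saturation} then give
$$Z_T\bigl((T')^d,(T''\oplus X^n)^d\bigr)=dn(Z'*Z)\qquad(d\geq1).$$
Write $Z'*Z=Z(M'')$, and let $u_j$ be a basis of $\Hom_\La(T',T''\oplus X^n)$. By \eqref{restrict}, for each indecomposable representation $N$ of $Q$, the linear matrix
$$\textstyle\sum_jx_j(-\circ u_j):\Hom_Q(T''\oplus X^n,N)\to\Hom_Q(T',N)$$
has nullity $n\hom_Q(M'',N)$. We compute these numbers and recover $M''$ by solving a unitriangular system. The component $Z*Z'$ is obtained dually.
\end{proof}

\section{The minimum of the defect}\label{sec-min}

In this section, we prove Theorem \ref{minimize}. We keep the notation of section \ref{sec-two} and fix a basis of $H_1$. Together with the matrix units, it gives the \emph{standard basis} of $H_m$. As in \cite{IQS2,ACM}, the algorithm consists of rounding by a division algebra, enlarging the matrices, and shrinking them again.

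\begin{lemm}\label{round}
Given $F\in H_m$, one can efficiently find $F'\in H_m$ with standard coordinates in $\{0,\ldots,(ms)^2\}$ such that $\delta(F')\leq m\lfloor\delta(F)/m\rfloor$.
\end{lemm}

\begin{proof}
Choose a prime $p\equiv1\pmod m$ and a prime $\ell$ which is a primitive root modulo $p$. By Linnik's theorem on the least prime in an arithmetic progression, both can be taken polynomially bounded in $m$. Let $K$ be the subfield of $\QQ(\zeta_p)$ of degree $m$, with its basis of Gaussian periods, and let $\gamma$ generate its Galois group. Since $\ell$ is inert in $K$, the cyclic algebra $\Delta:=(K/\QQ,\gamma,\ell)$ is a division algebra of dimension $m^2$. We embed it in $\Delta\otimes K\cong\Mat_m(K)$ by its action on the right $K$-vector space $\Delta$.

We first show that $m$ divides $\delta(G)$ for $G\in H_1\otimes\Delta\subset H_m\otimes K$. Left multiplication on $\Delta$ turns $G$ into a rational complex $\widetilde G:P_1\otimes\Delta\to P_0\otimes\Delta$, which is conjugate over $\CC$ to $G^{\oplus m}$. Right multiplication gives an action of $\Delta$ on $C:=\Cok\widetilde G$. The function $\eta:=\dim-b\,\theta$ satisfies
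$$\eta(C/(U\cap U'))+\eta(C/(U+U'))=\eta(C/U)+\eta(C/U').$$
Hence there is a smallest submodule $U$ with $\eta(C/U)=\delta(\widetilde G)$. It is stable under all automorphisms of $C$, and thus under $\Delta$. Therefore
$$m\,\delta(G)=\delta(\widetilde G)=\hom(R_1,C/U)-\hom(R_0,C/U)$$
is a difference of $\QQ$-dimensions of vector spaces over $\Delta$. It is divisible by $m^2$, as claimed.

We can evaluate $\delta$ efficiently at any $G\in H_m\otimes K$. Indeed, the regular representation of $K$ turns $G$ into an element of $H_{m^2}$. This element is conjugate to the direct sum of the Galois conjugates of $G$, so its defect is $m\,\delta(G)$.

A $\QQ$-basis of $H_1\otimes\Delta$ is a $K$-basis of $H_m\otimes K$. Write $F$ in such a basis. Replace its coordinates, one at a time, by integers in $\{0,\ldots,(ms)^2\}$ without increasing the defect. This is possible by Lemma \ref{degree}. The result lies in $H_1\otimes\Delta$, so its defect is at most $m\lfloor\delta(F)/m\rfloor$. Repeating the procedure in the standard basis gives $F'$.
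\end{proof}

\begin{lemm}\label{augment}
Given $F\in H_m$, one can efficiently do one of the following.
\begin{itemize}
\item[(i)] Verify that $\delta(F)/m\leq\delta(G)/n$ for all $n$ and $G\in H_n$.
\item[(ii)] Find $n\leq m(ms+1)$ and $G\in H_n$ with $\delta(G)/n<\delta(F)/m$.
\end{itemize}
\end{lemm}

\begin{proof}
We regard $L:=L_F$ as a map of vector spaces over $\cD$. Let $h_1,\ldots,h_r$ be the standard basis of $H_m$, and put $J_i(\alpha,\beta):=h_i\beta$. Every $G\in H_{mn}=H_m\otimes\Mat_n(\QQ)$ can be written as $F\otimes1+\sum_ih_i\otimes q_i$, and then
\begin{equation}\label{blowup}
L_G=L\otimes1+\textstyle\sum_iJ_i\otimes q_i.
\end{equation}
For words $w$ in $1,\ldots,r$, define subspaces of the target of $L$ by
$$W_\emptyset:=0,\qquad W_{wi}:=J_i(L^{-1}(W_w)).$$
Start with $\Omega=\{\emptyset\}$, and write $W:=\sum_{w\in\Omega}W_w$. Look for $w\in\Omega$ and $i$ with $W_{wi}\not\subset W$. Stop if there are none, or if the one found satisfies $W_{wi}\not\subset\Ima L$. Otherwise add $wi$ to $\Omega$ and repeat. Since $\dim W$ increases, there are at most $ms$ additions, and every word found has length at most $ms$.

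These tests are efficient. For $w=i_1\cdots i_l$, the space $W_w$ is the projection to the variable $v$ of the solution space of
\begin{equation}\label{chain}
Lv_1=0,\qquad Lv_{j+1}=J_{i_j}v_j\quad(1\leq j<l),\qquad v=J_{i_l}v_l.
\end{equation}
Thus a sum of polynomially many of the spaces $W_w$ and $\Ima L$ is a coordinate projection of the kernel of a linear matrix of polynomial size. Its dimension is a difference of two nullities, which we compute by Theorem \ref{ncrank} (c). Containment is tested by comparing dimensions of sums.

Assume that we stop because all $W_{wi}$ lie in $W$. Since $W_w\subset\Ima L$ for $w\in\Omega$, the space $U:=L^{-1}(W)$ equals $\sum_{w\in\Omega}L^{-1}(W_w)$. Hence $J_iU\subset W$ for all $i$, and $\dim U-\dim W=\dim\Ker L$. By \eqref{blowup}, $L_G$ maps $U^n$ into $W^n$, so $\delta(G)\geq n\,\delta(F)$ for all $G\in H_{mn}$. Applying this to $m$ copies of an element of $H_n$ gives (i).

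Otherwise we have a solution of \eqref{chain} with $v\notin\Ima L$. Using matrix units of size $l+1$, put
$$G:=F\otimes1-\textstyle\sum_{j=1}^lh_{i_j}\otimes e_{j+1,j}\in H_{m(l+1)}.$$
Then $L_G$ is block lower triangular with diagonal blocks $L$. Let $\kappa:=\dim\Ker L$. The first $l$ block equations have a solution space of dimension at most $l\kappa$ in the first $l$ variables. The projection from $\Ker L_G$ to this space has kernel of dimension $\kappa$. It is not surjective, since $(v_1,\ldots,v_l)$ does not extend. Thus $\dim\Ker L_G<(l+1)\kappa$, that is, $\delta(G)<(l+1)\delta(F)$. This gives (ii).
\end{proof}

\begin{lemm}\label{shrink}
Let $c$ be an integer and $F\in H_m$ with $\delta(F)\leq cm$. One can efficiently find $n\leq2s+1$ and $G\in H_n$ with standard coordinates in $\{0,\ldots,(ns)^2\}$ such that $\delta(G)\leq cn$.
\end{lemm}

\begin{proof}
We may assume $c\leq s$. If $m\leq2s+1$, apply Lemma \ref{round}. Otherwise, obtain $F^-\in H_{m-1}$ by deleting the last row and column of $F$. Deleting rows of $L_F$ does not increase its corank, and we delete at most $s$ columns. Hence
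$$\delta(F^-)\leq cm+s<(c+1)(m-1).$$
Lemma \ref{round} gives an element of $H_{m-1}$ of defect at most $c(m-1)$, and we repeat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimize}]
We maintain $m\leq2s+1$, an element $F\in H_m$ with standard coordinates in $\{0,\ldots,(ms)^2\}$, and an integer $c$ with $\delta(F)\leq cm$. We start with $m=1$, $F=0$ and $c=s$.

Apply Lemma \ref{augment}. In case (i) we are done. In case (ii) we obtain $G\in H_n$ with $\delta(G)<cn$. Lemma \ref{round} lowers its defect to at most $(c-1)n$, and Lemma \ref{shrink} restores our conditions with $c-1$ in place of $c$. Since the defect is non-negative, case (ii) occurs at most $s$ times. At the start of each round, the bit size of $F$ is bounded by a fixed polynomial in the input size, so the whole algorithm is efficient.
\end{proof}

\begin{thebibliography}{GGOW}

\bibitem[Ai]{Ai} T. Aihara, \emph{Tilting-connected symmetric algebras}, Algebr. Represent. Theory 16 (2013).

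\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012).

\bibitem[AL]{AL} A. Aizenbud, E. Lapid, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties I}, Pure Appl. Math. Q. 21 (2025).

\bibitem[ACM]{ACM} V. Arvind, A. Chatterjee, P. Mukhopadhyay, \emph{Trading determinism for noncommutativity in Edmonds' problem}, Proc. FOCS 2024.

\bibitem[As]{As} S. Asai, \emph{Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505.

\bibitem[AsI]{AsI} S. Asai, O. Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, Proc. Lond. Math. Soc. 129 (2024).

\bibitem[BIRS]{BIRS} A. B. Buan, O. Iyama, I. Reiten, J. Scott, \emph{Cluster structures for 2-Calabi-Yau categories and unipotent groups}, Compos. Math. 145 (2009).

\bibitem[CIK]{CIK} A. Chistov, G. Ivanyos, M. Karpinski, \emph{Polynomial time algorithms for modules over finite dimensional algebras}, Proc. ISSAC 1997.

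\bibitem[CB]{CB} W. Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000).

\bibitem[DM]{DM} H. Derksen, V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017).

\bibitem[Dr]{Dr} J. Droschl, \emph{Socle formulas and pole orders in type A via vanishing cycles}, arXiv:2612.02107.

\bibitem[F]{F} J. Fei, \emph{Tropical $F$-polynomials and general presentations}, J. Lond. Math. Soc. 107 (2023).

\bibitem[FR]{FR} M. Fortin, C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004).

\bibitem[GGOW]{GGOW} A. Garg, L. Gurvits, R. Oliveira, A. Wigderson, \emph{Operator scaling: theory and applications}, Found. Comput. Math. 20 (2020).

\bibitem[GLS1]{GLS1} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006).

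\bibitem[GLS2]{GLS2} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Generic bases for cluster algebras and the Chamber Ansatz}, J. Amer. Math. Soc. 25 (2012).

\bibitem[GS]{GS} C. Geiss, J. Schr\"oer, \emph{Extension-orthogonal components of preprojective varieties}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[IQS1]{IQS1} G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity 26 (2017).

\bibitem[IQS2]{IQS2} G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, \emph{Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity 27 (2018).

\bibitem[KM]{KM} Y. Kimura, Y. Mizuno, \emph{Two-term tilting complexes for preprojective algebras of non-Dynkin type}, arXiv preprint (2019).

\bibitem[La]{La} E. Lapid, \emph{A greedy open-orbit criterion for solvable algebraic group actions, with applications to Lusztig's nilpotent varieties}, arXiv:2608.14413.

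\bibitem[LM1]{LM1} E. Lapid, A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018).

\bibitem[LM2]{LM2} E. Lapid, A. M\'inguez, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties II}, arXiv:2111.05162.

\bibitem[LM3]{LM3} E. Lapid, A. M\'inguez, \emph{Socle formulas for rigid irreducible components of Lusztig's nilpotent varieties in type $A$}, arXiv:2610.26764.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).

\bibitem[P]{P} P.-G. Plamondon, \emph{Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013).

\bibitem[Ro]{Ro} L. R\'onyai, \emph{Computing the structure of finite algebras}, J. Symbolic Comput. 9 (1990).

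\end{thebibliography}
\end{document}
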